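\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}

\title{On sublevel set inequalities with many terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the optimal exponent of decay in Christ's sublevel set problem for smooth data with any number of terms. Suppose that the equation $\sum_{j=1}^k a_j(x)f_j(\vp_j(x))=0$ in the plane has no nonzero formal solutions. We prove that measurable functions can satisfy it to relative accuracy $\eps$ only on a set of measure at most
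\[\exp\big(-(\log(1/\eps))^{1/(k-1)-o(1)}\big),\]
and that the exponent $1/(k-1)$ cannot be improved for any $k\ge3$. The upper bound also holds for all real analytic data without nonzero analytic solutions.
\end{abstract}

\maketitle

\section{Introduction}

Let $U\subseteq\R^2$ be open and connected, let $X\subseteq U$ be compact, and let $k\ge2$. A \emph{datum} consists of smooth coefficients $a_1,\ldots,a_k\colon U\to\C$ and smooth maps $\vp_1,\ldots,\vp_k\colon U\to\R$ whose gradients are pairwise linearly independent at every point. For a tuple $f$ of measurable functions $f_j\colon\R\to\C$, put
\[Tf(x)=\sum_{j=1}^ka_j(x)f_j(\vp_j(x)),\qquad S(f,\eps)=\Big\{x\in X:|Tf(x)|<\eps\max_j|f_j(\vp_j(x))|\Big\},\]
and let $\omega(\eps)=\sup_f|S(f,\eps)|$. A nonzero smooth solution of $Tf=0$ on an open subset of $X$ prevents $\omega(\eps)$ from tending to zero. The sublevel set problem asks whether $\omega(\eps)\to0$ when there are no such solutions, and at what rate.

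The regularity of exact measurable solutions is a classical subject; see J\'arai \cite{Jar05}. Approximate solutions arise in the study of multilinear oscillatory integrals, as in work of Christ, Li, Tao and Thiele \cite{CLTT05}. Christ \cite{Chr20} used sublevel set bounds to quantify the trilinear compensated compactness theorem of Joly, M\'etivier and Rauch \cite{JMR95}. Related bounds underlie the smoothing inequalities of Christ, Durcik and Roos \cite{CDR21}. In these applications the $f_j$ describe local frequencies, so nothing beyond measurability can be assumed about them.

The closest earlier work is that of Christ \cite{Chr22a} on real analytic data. His main hypothesis is that $Tf=0$ has no nonzero analytic solution on any connected open set. He proved a power bound $O(\eps^c)$ for $k=3$ under this hypothesis together with certain auxiliary ones, and applied it to quadrilinear integrals in \cite{Chr22b}. He also obtained a version for any $k$ when the $\vp_j$ are linear. This left open whether the main hypothesis alone forces decay for every $k$, and what happens for data which are only smooth.

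For smooth data the natural hypothesis concerns formal solutions.

\begin{definition}
A \emph{formal solution} at $x\in U$ is a tuple $g$ of formal power series, with $g_j$ centered at $\vp_j(x)$, for which the Taylor series of $Tg$ at $x$ vanishes. A datum is \emph{nondegenerate} if the $a_j$ have no zeros and there is no nonzero formal solution at any point.
\end{definition}

Our first result gives decay for any number of terms, with no auxiliary hypotheses.

\begin{theorem}\label{thm:upper}
Fix $k\ge2$ and a datum satisfying one of the following conditions.
\begin{itemize}
\item It is nondegenerate.
\item It is real analytic, and $Tf=0$ has no nonzero analytic solution on any connected open subset of $U$.
\end{itemize}
Then for each compact $X\subseteq U$ there is $c>0$ such that, for all sufficiently small $\eps$,
\[\omega(\eps)\le\exp\bigg(-c\,\frac{(\log(1/\eps))^{1/(k-1)}}{\log\log(1/\eps)}\bigg).\]
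\end{theorem}

Our second result shows that this is the correct shape of bound. In particular, power decay is false for smooth data, even with three terms.

\begin{theorem}\label{thm:lower}
For each $k\ge3$ there are a nondegenerate datum with $k$ terms, a compact set $X$ and a constant $C$ such that, for all sufficiently small $\eps$,
\[\omega(\eps)\ge\exp\big(-C(\log(1/\eps))^{1/(k-1)}\big).\]
\end{theorem}

\begin{remark}
The two theorems determine the worst rate for smooth data up to the factor $\log\log(1/\eps)$ in the exponent. For analytic data one expects a power bound, and we do not prove this. Such a bound cannot have constants which are locally uniform in the $C^\infty$ topology. Indeed, the maps in Theorem~\ref{thm:lower} can be taken arbitrarily close to fixed linear maps, and the $f_j$ are continuous. The lower bound for any one $\eps$ therefore survives approximation of the maps by polynomials.
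\end{remark}

\subsection{Proof outline}
We start with Theorem~\ref{thm:lower}, which explains the exponent. Take $k=3$ and $\vp_j=x_1+jx_2$. For large $\lambda$, the fractional parts of the $\lambda\vp_j(x)$ form an arithmetic progression on a positive proportion of the plane. By perturbing the maps by $O(1/\lambda)$ we can add to this progression any prescribed, slowly varying vector. On a square of side $e^{-N}$, suitably scaled coefficients annihilate progressions up to an error $e^{-N}$. We can therefore correct an approximate solution so that its error is multiplied by about $e^{-N}$, while losing only a constant factor in measure. After $N$ corrections the error is $e^{-\Omega(N^2)}$ and the measure is $e^{-O(N)}$. Each further term allows the construction to be nested once more. The device resembles the use of nonlocal boxes in communication complexity \cite{vD13}.

For Theorem~\ref{thm:upper}, suppose that $|Tf|\le\eps$ on a set $E$ of measure $\delta$. We approximate each $f_j$ by polynomials on intervals which are as long as possible, at accuracies $\eta_1>\eta_2>\cdots$. Induction on $k$ gives a rigidity property: if a tuple of these polynomials nearly solves the equation and one $f_j$ is close to its polynomial, then so are all the others.

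We then run a density increment. Choose coordinates with $\vp_1=x_1$ and $\vp_2=x_2$. Given a square and sets $A_j\subseteq\R$, we measure the part of $E$ on which $\vp_j\in A_j$ for all $j$ and $f$ has no approximation to accuracy $\eta_l$ at the scale of the square. We divide this measure by a weight which cannot increase under subdivision of the square, and which strictly decreases when the $A_j$ are split. This is in the spirit of Ball's inequality for Brascamp--Lieb functionals; see \cite{BCCT08}. The largest ratio $\Phi_l$ is at most $1$ and increases with $l$. Hence $\Phi_{l+1}$ is close to $\Phi_l$ for some $l\ll\log(1/\delta)$.

At this level we take a nearly extremal square. A region growing argument, of the kind used by Leighton and Rao \cite{LR99}, tiles almost all of it by smaller squares, each carrying one accurate polynomial solution. These solutions glue together, and a compactness argument shows that the glued solution is close to a single polynomial tuple. This contradicts the definition of $\Phi_l$.

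\subsection{Organization of the paper and notation}
Section~\ref{s:upper} contains the proof of Theorem~\ref{thm:upper}, and Section~\ref{s:lower} that of Theorem~\ref{thm:lower}. Appendix~\ref{s:formal} collects the facts we need about formal solutions.

We write $Y\ll Z$ or $Y=O(Z)$ if $|Y|\le CZ$, and $Y\asymp Z$ if $Y\ll Z\ll Y$. Constants may depend on the datum and on $X$. Squares have sides parallel to the axes, and $\ell(Q)$ is the side length of $Q$. All sets and functions may be taken to be Borel. We often use the Remez inequality \cite{BG73}: if $P$ is a polynomial of degree at most $m$ on an interval or square $Q$, and $F\subseteq Q$ has measure at least $\beta|Q|$, then
\[\sup_Q|P|\ll_m\beta^{-m}\sup_F|P|.\]

\section{The upper bound}\label{s:upper}

In Section~\ref{ss:reduce} we normalize the problem and treat $k=2$. Section~\ref{ss:dense} deals with approximate solutions on almost all of a square. We construct the polynomial approximations in Section~\ref{ss:records}, carry out the increment in Section~\ref{ss:increment}, and finish in Section~\ref{ss:glue}.

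Fix $m\ge k$. A \emph{polynomial tuple} is a tuple $p=(p_1,\ldots,p_k)$ of polynomials of degree at most $m$. Let $J_m(x)$ be the linear map taking the coefficients of the $p_j$, expanded about $\vp_j(x)$, to the Taylor coefficients of $Tp$ at $x$ of order at most $m$. Put
\[\sigma(x)=\min\Big(\min_{\|p\|=1}\|J_m(x)p\|,\ |a_1(x)|,\ldots,|a_k(x)|\Big).\]
Call the datum \emph{admissible} if for every compact $X\subseteq U$ there are $m\ge k$ and $C$ such that
\[|\{x\in X:\sigma(x)<\delta^C\}|\le\delta\]
for all small $\delta$. Both kinds of data in Theorem~\ref{thm:upper} are admissible, by Lemma~\ref{lem:admissible}. Admissibility is preserved by changes of coordinates and by deleting a term. It suffices to prove the following.

\begin{proposition}\label{prop:main}
For an admissible datum there is $C$ such that $\omega(\eps)\le e^{-K}$ whenever $K$ is large and $\log(1/\eps)\ge CK^{k-1}(\log K)^{k-2}$.
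\end{proposition}

\subsection{Preliminary reductions}\label{ss:reduce}
After covering $X$ by finitely many charts, we may assume that $X=[0,1]^2$, $\vp_1=x_1$ and $\vp_2=x_2$. Suppose that $|S(f,\eps)|>e^{-K}$.

Discard the points where $\sigma<e^{-C'K}$, with $C'$ a large constant. At the remaining points of $S(f,\eps)$, the two largest of the numbers $|f_j\circ\vp_j|$ have ratio $e^{O(K)}$. By pigeonholing we fix their indices $i,i'$, with $i$ giving the largest. Let $S_h$ be the part on which $2^{h-1}<|f_i\circ\vp_i|\le2^h$. Since $(\vp_i,\vp_{i'})$ is a local diffeomorphism, $|S_h|\ll u_hv_h$, where $u_h$ and $v_h$ are the measures of the corresponding level sets of $f_i$ and $f_{i'}$. We have $\sum u_h\ll1$ and $\sum v_h\ll K$. Thus $\sum|S_h|^{1/2}\ll K^{1/2}$, and some $S_h$ has measure $\gg e^{-2K}/K$.

Divide $f$ by $2^h$, replace values of modulus greater than $1$ by zero, and multiply $K$ by a constant. Writing $\delta=e^{-K}$, we now have $|f_j|\le1$ and a set $E\subseteq X$ with
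\begin{equation}\label{eq:E}
|E|\ge\delta,\qquad\text{and}\qquad |Tf|\le\eps,\quad\max_j|f_j\circ\vp_j|\ge\tfrac12,\quad\sigma\ge\delta\quad\text{on }E.
\end{equation}
We will derive a contradiction, by induction on $k$.

\begin{lemma}\label{lem:jets}
Let $Q\subseteq X$ be a square of side $\ell$ containing a point $x_0$ with $\sigma(x_0)\ge\delta$. Let $p$ be a polynomial tuple with $|Tp|\le\eta$ on a subset of $Q$ of measure at least $\beta|Q|$. If $\ell\le c\delta\beta^m$ for a small constant $c$, then on all of $Q$ we have
\[|Tp|\ll\beta^{-m}\eta,\qquad |p_j\circ\vp_j|\ll\delta^{-1}\ell^{-m}\beta^{-m}\eta,\]
and $Tp$ is within $O(\ell\delta^{-1}\beta^{-m}\eta)$ of a polynomial of degree at most $m$.
\end{lemma}

\begin{proof}
Let $P$ be the Taylor polynomial of $Tp$ at $x_0$ of degree $m$. Then $\sup_Q|P|\gg\delta\ell^m\|p\|$, so on $Q$,
\[|Tp-P|\ll\ell^{m+1}\|p\|\ll\ell\delta^{-1}\sup_Q|P|.\]
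The Remez inequality gives $\sup_Q|P|\ll\beta^{-m}(\eta+\ell\delta^{-1}\sup_Q|P|)$. The last term can be absorbed, and all three claims follow.
\end{proof}

We can now settle $k=2$. Take a square $Q$ of side $\ell\asymp\delta^{6m+4}$ with $|E\cap Q|\ge\delta|Q|$. By two applications of Cauchy--Schwarz, there is $x^*\in Q$ such that
\[F=\{x\in E\cap Q:(x_1,x_2^*),(x_1^*,x_2)\in E\}\]
has measure at least $\delta^4|Q|$. On $F$ we have $f_1(x_1)=-f_2(x_2^*)(a_2/a_1)(x_1,x_2^*)+O(\eps/\delta)$, and similarly for $f_2$. So on $F$, the tuple $f$ is within $O(\eta)$ of a polynomial tuple, where $\eta=\eps/\delta+\ell^{m+1}\delta^{-m-2}$. Lemma~\ref{lem:jets} and \eqref{eq:E} give $1\ll\delta^{-4m-1}\ell^{-m}\eta$. This is false when $\eps\le\ell^{m+1}$. From now on $k\ge3$.

\subsection{Solutions on almost all of a square}\label{ss:dense}
The next lemma is proved by a blow-up argument of the type familiar from elliptic regularity.

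\begin{lemma}\label{lem:dense}
There is a constant $c_0\in(0,1/100)$ with the following property. Let $Q\subseteq X$ be a square of side at most $c_0\delta$ containing a point $x_0$ with $\sigma(x_0)\ge\delta$. Let $\theta>0$, and let $g$ be a tuple of bounded functions with $|Tg|\le\theta$ outside a subset of $Q$ of measure at most $c_0|Q|$. Then there is a polynomial tuple $q$ such that
\[\max_j|(g_j-q_j)\circ\vp_j|\le\theta/(c_0\delta)\]
on a subset of $Q$ of measure at least $|Q|/6$.
\end{lemma}

\begin{proof}
Take a sequence of counterexamples with $c_0\to0$; we pass to subsequences freely. Absorb $a_j(x_0)$ into $g_j$, rescale $Q$ to $[-1,1]^2$, and rescale the range of each $\vp_j$ affinely. Then $a_j\to1$ uniformly and $\vp_j\to x\cdot e_j$ smoothly, where the $e_j$ are pairwise independent unit vectors.

Let $G_j$ be the set of $t\in[-\frac12,\frac12]$ for which the curve $\{\vp_j=t\}$ meets the exceptional set in length less than $c_0^{1/2}$. By the coarea formula, $|G_j|\to1$. On the disc $D$ of radius $\frac12$ about the origin, outside a set of measure $o(1)$, we have $\vp_j\in G_j$ for all $j$. Put
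\[\Delta(q)=\max_j\sup_{G_j}|g_j-q_j|.\]
Since $|D|>|Q|/6$ and the conclusion fails, $\inf\Delta\ge\theta/c_0$. Choose $q$ with $\Delta(q)\le2\inf\Delta$, and scale so that $\Delta(q)=1$. Then $\theta\to0$.

Let $u_j=(g_j-q_j)1_{G_j}$. We have $\sum_ju_j\circ\vp_j+Tq\to0$ in measure on $D$. By Lemma~\ref{lem:jets}, $Tq$ converges uniformly on $Q$ to a polynomial $P$ of degree at most $m$. Let $v_j$ be the weak limit of $u_j$. Then
\begin{equation}\label{eq:limit}
\sum_jv_j(x\cdot e_j)=-P(x)
\end{equation}
almost everywhere on $D$. Differentiate in the directions perpendicular to the $e_i$ with $i\ne j$. This shows that $v_j$ agrees on $[-\frac12,\frac12]$ with a polynomial of degree at most $m$. We now let $v_j$ denote that polynomial, so that \eqref{eq:limit} holds everywhere.

The bounded functions $w_j=u_j-v_j1_{[-1/2,1/2]}$ tend weakly to zero, and $\sum_jw_j\circ\vp_j\to0$ in $L^2(D)$. For $i\ne j$ and $\chi\in C_c^\infty(D)$, the change of variables $(\vp_i,\vp_j)$ gives
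\[\int\chi\,(w_i\circ\vp_i)\,\overline{(w_j\circ\vp_j)}\to0.\]
Hence $\int\chi|w_j\circ\vp_j|^2\to0$, and each $w_j$ tends to zero in measure.

Finally, let $t\in G_j$. Near $te_j$, the curve $\{\vp_j=t\}$ contains an arc of length $\gg1$ on which every $\vp_i$ with $i\ne j$ is bi-Lipschitz and takes values in $(-\frac12,\frac12)$. This arc has a point outside the exceptional set at which $\vp_i\in G_i$ and $w_i\circ\vp_i=o(1)$ for all $i\ne j$. Compare $|Tg|\le\theta$ with \eqref{eq:limit} at that point. We obtain $u_j(t)=v_j(t)+o(1)$, uniformly in $t\in G_j$. Thus $\Delta(q+v)\to0$, whereas $\inf\Delta\ge\frac12$.
\end{proof}

\subsection{Local polynomial approximations}\label{ss:records}
Fix a large power of two $M$ and a small $\tau>0$, both independent of $K$. Define
\[L=\lceil2K/\tau\rceil,\qquad\kappa=\delta^6M^{-L},\qquad n=\lceil\kappa^{-1}\delta^{-2}\rceil,\qquad\gamma=\delta^5/n,\qquad\beta=\gamma n^{-k}.\]
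Let $r\asymp\delta^2\beta^m$ be a power of two. Each of $\kappa,n^{-1},\gamma,\beta,r$ is $\delta^{O(1)}$.

By induction, we can choose $R\ge r^{-3m}$ with
\begin{equation}\label{eq:R}
\log R\ll K^{k-2}(\log K)^{k-3}
\end{equation}
so that $\omega(R^{-1/2})\le\delta^2n^{-k}$ for every datum obtained by deleting one term. Let $H=\lceil C_1\log K\rceil$, where $C_1$ is a sufficiently large constant, and put
\[\eta_l=(2R)^{-l(H+2)}\qquad(1\le l\le L).\]
By \eqref{eq:R} we have $\log(1/\eta_L)\ll K^{k-1}(\log K)^{k-2}$. We may therefore assume that $\eps\le\eta_L$.

For each $j$ and each level $l$, carry out the following greedy procedure. Cover $\vp_j(X)$ by $O(1)$ dyadic intervals of length one, and go through their dyadic subintervals $I$ in order of decreasing length. Suppose that there is a polynomial $p$ of degree at most $m$ for which
\[\{t\in I:t\text{ is unclaimed and }|f_j(t)-p(t)|\le\eta_l\}\]
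has measure at least $\kappa|I|$. Then create a \emph{record} $(I,p)$, which \emph{claims} this set. Repeat until no such $p$ remains, and move to the next interval. By the Lebesgue density theorem, almost every $t$ is eventually claimed. The claimed sets are disjoint, so $\sum|I|\ll1/\kappa$ for each $j$ and $l$.

Let $I^*$ be the concentric dilate of $I$ by a large constant. A record for $f_j$ is \emph{visible at $x$} if $\vp_j(x)\in I^*$. A polynomial tuple is \emph{visible on $Q$} if each entry comes from a record visible at every point of $Q$. We choose the dilation so that $\vp_j(Q)\subseteq I^*$ whenever $I$ meets $\vp_j(Q)$ and $|I|\ge\ell(Q)$.

\begin{lemma}\label{lem:rigid}
After deleting a set of measure at most $\delta/2$ from $E$, the following holds for all $x\in E$. Each $\vp_j(x)$ is claimed at every level, and for each $j$ at most $n$ records are visible at $x$. Moreover, if $p$ is a tuple of polynomials from records visible at $x$ and $d_j=|(f_j-p_j)(\vp_j(x))|$, then
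\begin{equation}\label{eq:rigid}
\max_jd_j\le R\Big(\min_jd_j+|T(f-p)(x)|\Big).
\end{equation}
\end{lemma}

\begin{proof}
The number of visible records has integral $O(L/\kappa)$, so the first assertions fail on a set of measure $O(L\delta^2)$.

For $u\le n$, let $h_{j,u}(t)=f_j(t)-p(t)$, where $(I,p)$ is the $u$th record for $f_j$ with $t\in I^*$ in some fixed enumeration. Put $h_{j,u}(t)=0$ if there is no such record. For each $i$ and each choice of $(u_j)_{j\ne i}$, delete the sublevel set $S((h_{j,u_j})_{j\ne i},R^{-1/2})$ of the datum without its $i$th term. This costs measure at most $k\delta^2$. At a remaining point we have, for every $i$,
\[\max_{j\ne i}d_j\le R^{1/2}\big(|a_i(x)|d_i+|T(f-p)(x)|\big).\]
Choosing $i$ to minimize $d_i$ gives \eqref{eq:rigid}.
\end{proof}

In particular, at most $n^k$ tuples are visible on any square meeting $E$.

\subsection{The density increment}\label{ss:increment}
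For $x\in E$, let $s_l(x)=M^{-l}\min|I|$. Here the minimum is over the records which claim one of the $\vp_j(x)$ at a level at most $l$. Thus $s_l(x)$ is a power of two, and $Ms_{l+1}\le s_l$.

Let $Q$ be a dyadic square with $\ell(Q)\le r$, and let $A=(A_1,\ldots,A_k)$ be a tuple of subsets of $\R$. Write $B_j=\vp_j^{-1}(A_j)$, and define
\begin{align*}
E_l(Q,A)&=\{x\in E\cap Q\cap B_1\cap\cdots\cap B_k:s_l(x)\le\ell(Q)\},\\
W(Q,A)&=|Q|^{1/4}\,|Q\cap B_1\cap B_2|^{1/2}\prod_{j=1}^k|Q\cap B_j|^{1/(4k)}.
\end{align*}
The weight $W$ has two properties. First, if the squares $Q_\alpha\subseteq Q$ are disjoint and $A^\alpha\subseteq A$ entrywise, then H\"older's inequality gives
\begin{equation}\label{eq:holder}
\sum_\alpha W(Q_\alpha,A^\alpha)\le\Big(\sum_\alpha|Q_\alpha|/|Q|\Big)^{1/4}W(Q,A).
\end{equation}
Second, $B_1$ and $B_2$ are independent in $Q$. Writing $\rho_j=|Q\cap B_j|/|Q|$, we therefore have
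\[W(Q,A)=|Q|(\rho_1\rho_2)^{1/2}\prod_j\rho_j^{1/(4k)}.\]
The exponents of the $\rho_j$ sum to $5/4$, and weighted geometric means are superadditive. So if each $A_j$ is partitioned into $A_j^{\rm in}$ and $A_j^{\rm out}$, then
\begin{equation}\label{eq:split}
W(Q,A^{\rm in})^{4/5}+W(Q,A^{\rm out})^{4/5}\le W(Q,A)^{4/5}.
\end{equation}

Let $\Phi_l$ be the least constant such that $|E_l(Q,A)|\le\Phi_lW(Q,A)$ for all such pairs $(Q,A)$.

\begin{lemma}
We have $\delta/4\le\Phi_1\le\cdots\le\Phi_L\le1$.
\end{lemma}

\begin{proof}
Only the first inequality needs an argument. Choose $Q$ of side $r$ with $|E\cap Q|\ge\delta|Q|/2$, and take all $A_j=\R$, so that $W(Q,A)=|Q|$. It suffices to show that $s_1\le r$ on at least half of $E\cap Q$.

If not, then on half of $E\cap Q$ the tuple claiming $(\vp_j(x))_j$ at level $1$ is visible on $Q$. One tuple $p$ occurs on a set of measure at least $\beta|Q|$, and $|Tp|\ll\eta_1$ there. Lemma~\ref{lem:jets} gives $|p_j\circ\vp_j|\ll r^{-m-1}\eta_1=o(1)$ for all $j$. This contradicts \eqref{eq:E}.
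\end{proof}

By the choice of $L$, there is $l<L$ with $\Phi_l>(1-\tau)\Phi_{l+1}$. Fix this $l$ and write $\Phi=\Phi_{l+1}$. Choose $(Q,A)$ such that $E^*=E_l(Q,A)$ and $W_0=W(Q,A)$ satisfy
\begin{equation}\label{eq:extremal}
0<(1-\tau)\Phi W_0\le|E^*|\le\Phi W_0.
\end{equation}
Since $W_0\ge|Q|^{1/4}|E^*|^{3/4}$, it follows that
\begin{equation}\label{eq:large}
\rho_j\ge|E^*|/|Q|\gg\delta^4\qquad(1\le j\le k).
\end{equation}

Put $s=Ms_{l+1}$. For a dyadic square $Q'\subseteq Q$ and a tuple $A'\subseteq A$, say that $x$ is \emph{counted} by $(Q',A')$ if $x\in E^*\cap Q'$, $s(x)\le\ell(Q')$, and $\vp_j(x)\in A_j'$ for all $j$. Let $\mu(Q',A')$ be the measure of the counted points. Then
\begin{equation}\label{eq:mu}
\mu(Q,A)=|E^*|,\qquad\mu(Q',A')\le\Phi W(Q',A').
\end{equation}
Finally, put $\theta_i=(2R)^{i+1}\eta_{l+1}$ and $\theta=\theta_H=\eta_l/(2R)$.

\begin{lemma}\label{lem:tiles}
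There are disjoint dyadic squares $Q_\alpha\subseteq Q$, tuples $A^\alpha\subseteq A$ and polynomial tuples $p^\alpha$ such that
\[|f_j-p_j^\alpha|\le\theta\text{ on }A_j^\alpha,\qquad|Tp^\alpha|\le\theta\text{ on }Q_\alpha,\qquad\sum_\alpha\mu(Q_\alpha,A^\alpha)\ge(1-O(\tau^{1/4}))\Phi W_0.\]
\end{lemma}

\begin{proof}
\textbf{Step 1: A stopping procedure.}
Let $V=\mu-\frac12\Phi W$. A \emph{cut} of $(Q',A')$ is specified by a tuple $p$ visible on $Q'$ and an index $0\le i\le H$. It divides each $A_j'$ into an inner part, where $|f_j-p_j|\le\theta_i$, and the remaining outer part.

Starting from $(Q,A)$, treat each pair $(Q',A')$ as follows. Discard it if $Q'$ misses $E$. Otherwise, as long as replacing $A'$ by the outer part of some cut strictly increases $V$, make that replacement. This ends because there are finitely many cuts, and each can be used only once. Now stop if the counted points with $s(x)=\ell(Q')$ have measure at least $\gamma|Q'|$. If they do not, pass to the four children of $Q'$, keeping the current $A'$.

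The sum of $V$ over the pairs can decrease only when a square is subdivided. By \eqref{eq:holder} the decrease is at most $\gamma|Q'|$, and there is none unless $Q'$ contains a point of $E$ with $s(x)=\ell(Q')$. In that case a record of length $M^l\ell(Q')$ is visible throughout $Q'$. A nested chain of such squares gives distinct records, all visible at a point of $E$ in the smallest square. The chain therefore has at most $kn$ members. By \eqref{eq:large}, the total decrease is at most $kn\gamma|Q|\le\tau\Phi W_0$.

Since $s>0$ on $E$, the total of $\mu$ over the pairs still running at a given generation tends to zero. Write $\mu_\alpha$ and $W_\alpha$ for the values at the stopped pairs. From \eqref{eq:extremal} we get
\[\sum_\alpha\big(\mu_\alpha-\tfrac12\Phi W_\alpha\big)\ge\big(\tfrac12-2\tau\big)\Phi W_0.\]
Together with \eqref{eq:holder} and \eqref{eq:mu}, this gives $\sum W_\alpha\ge(1-4\tau)W_0$ and $\sum(\Phi W_\alpha-\mu_\alpha)\le2\tau\Phi W_0$. Retain only the pairs with
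\begin{equation}\label{eq:retained}
\mu_\alpha\ge(1-\tau^{1/2})\Phi W_\alpha.
\end{equation}
Their weights sum to at least $(1-O(\tau^{1/2}))W_0$.

\textbf{Step 2: Concentration near one tuple.}
Fix a retained pair, with square $Q_\alpha$. If $x\in E\cap Q_\alpha$ and $s(x)=\ell(Q_\alpha)$, then the tuple claiming $(\vp_j(x))_j$ at level $l+1$ is visible on $Q_\alpha$. By the stopping rule, one such tuple $p^\alpha$ occurs on a set of counted points of measure at least $\beta|Q_\alpha|$. Lemma~\ref{lem:jets} gives $|Tp^\alpha|+\eps\le\theta_0$ on $Q_\alpha$.

Let $b_i\Phi W_\alpha$ be the value of $\mu$ on the inner part of the cut $(p^\alpha,i)$. The $b_i$ are nondecreasing, and $b_0\ge\beta$. By \eqref{eq:mu} the inner part has weight at least $b_iW_\alpha$. By \eqref{eq:split} the outer part therefore has weight at most $(1-b_i^{4/5})W_\alpha$.

On the other hand, \eqref{eq:rigid} shows that a counted point with $\min_jd_j\le\theta_i$ has $\max_jd_j\le\theta_{i+1}$. So the value of $\mu$ on the outer part is at least $\mu_\alpha-b_{i+1}\Phi W_\alpha$. We deduce two inequalities for $i<H$:
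\[b_{i+1}\ge\tfrac12b_i^{4/5},\qquad b_{i+1}\ge b_i^{4/5}-\tau^{1/2}.\]
The first holds because passing to the outer part does not increase $V$. The second follows from \eqref{eq:retained} and from \eqref{eq:mu} applied to the outer part.

The first inequality says that $32b_{i+1}\ge(32b_i)^{4/5}$. Hence $b_i\ge1/64$ after $O(\log K)$ steps. From then on, the second gives $b_{i+1}\ge b_i+\tau^{1/2}$ as long as $b_i\le1-\tau^{1/4}$. Thus $b_H\ge1-\tau^{1/4}$ if $C_1$ is large enough. We take $A^\alpha$ to be the inner part of the cut $(p^\alpha,H)$.
\end{proof}

\subsection{Gluing and completing the proof}\label{ss:glue}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
\textbf{Step 1: The tiles are evenly filled.}
Divide each $Q_\alpha$ into $M^2$ equal squares, which we call \emph{cells}. Write $B_j^\alpha=\vp_j^{-1}(A_j^\alpha)$. A point counted by $(Q_\alpha,A^\alpha)$ has $s_{l+1}\le\ell(Q_\alpha)/M$. So the counted points in a cell $Z\subseteq Q_\alpha$ have measure at most $\Phi W(Z,A^\alpha)$. By Lemma~\ref{lem:tiles},
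\[\sum_ZW(Z,A^\alpha)\ge(1-O(\tau^{1/4}))W_0.\]
Put $\pi(Z)=|Z|/|Q|$ and $\pi_j(Z)=|Z\cap B_j^\alpha|/|Q\cap B_j|$. Each of these has total mass at most $1$. By H\"older's inequality, the left side above is at most $(\sum_Z\sqrt{\pi\pi_j})^{1/(2k)}W_0$ for each $j$. It follows that
\begin{equation}\label{eq:even}
1-\sum_Z\pi,\qquad1-\sum_Z\pi_j,\qquad\sum_Z(\sqrt\pi-\sqrt{\pi_j})^2\qquad\text{are all }O(\tau^{1/4}).
\end{equation}
In particular, the set
\[N_j=(Q\cap B_j)\setminus\bigcup_\alpha(Q_\alpha\cap B_j^\alpha)\]
has measure $O(\tau^{1/4}\rho_j|Q|)$.

Fix a large constant $C_2$ and then a small constant $c_2$, both independent of $M$ and $\tau$. Call $x$ \emph{good} if it lies in a cell $Z\subseteq Q_\alpha$ and the following hold.
\begin{itemize}
\item For all $j$ we have $|Z\cap B_j^\alpha|\ge\rho_j|Z|/2$.
\item The disc about $x$ of radius $C_2\ell(Z)$ lies in $Q_\alpha$.
\item For all $j$, the set $N_j$ has density at most $c_2\rho_j$ in every disc centered at $x$.
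\end{itemize}
By \eqref{eq:even} and the Hardy--Littlewood maximal inequality, the points of $Q$ which are not good have measure $O((M^{-1}+\tau^{1/4})|Q|)$. We choose $M$ and $\tau$ to make this at most $c_0|Q|$.

\textbf{Step 2: The polynomials glue.}
Let $x\in Q_\alpha$ and $x'\in Q_{\alpha'}$ be good points with $\vp_j(x)=\vp_j(x')=t$, and suppose that $\ell(Q_{\alpha'})\le\ell(Q_\alpha)$. Let $Z$ be the cell containing $x'$, let $h=\ell(Z)$, and let $J=\vp_j(Z)$. Then $J$ is an interval of length $\asymp h$ containing $t$, and $|J\cap A_j^{\alpha'}|\gg\rho_jh$.

The disc of radius $C_2h$ about $x$ lies in $Q_\alpha$. It meets each curve $\{\vp_j=t'\}$ with $t'\in J$ in length $\gg h$. The third condition at $x$ therefore gives
\[|J\cap(A_j\setminus A_j^\alpha)|\ll C_2^2c_2\rho_jh.\]
For small $c_2$ we conclude that $|J\cap A_j^\alpha\cap A_j^{\alpha'}|\gg\rho_jh$. On this set $|p_j^\alpha-p_j^{\alpha'}|\le2\theta$. By the Remez inequality and \eqref{eq:large},
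\begin{equation}\label{eq:glue}
|p_j^\alpha(t)-p_j^{\alpha'}(t)|\ll\delta^{-4m}\theta.
\end{equation}
The Remez inequality also gives $|p_j^\alpha(\vp_j(x))|\ll\delta^{-4m}$ at every good $x\in Q_\alpha$.

Define $g_j(t)$ by averaging the value $p_j^\alpha(t)$ over the good points of the curve $\{\vp_j=t\}$, where $Q_\alpha$ is the square containing the point. Put $g_j(t)=0$ if these points have length zero. The $g_j$ are bounded. By \eqref{eq:glue}, almost every good $x\in Q_\alpha$ satisfies
\[|(g_j-p_j^\alpha)(\vp_j(x))|\ll\delta^{-4m}\theta,\qquad|Tg(x)|\ll\delta^{-4m}\theta.\]

\textbf{Step 3: The contradiction.}
Apply Lemma~\ref{lem:dense} to $g$ on $Q$. We obtain a polynomial tuple $q$ and a set of good points of measure at least $|Q|/7$ on which
\[\max_j|(p_j^\alpha-q_j)\circ\vp_j|\ll\delta^{-4m-1}\theta.\]
The cells in which this set has density at least $1/14$ have total area at least $|Q|/14$. By the Remez inequality the same bound holds throughout those cells, with a larger constant.

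By \eqref{eq:holder}, the counted points in all other cells have measure at most $(13/14)^{1/4}\Phi W_0$. Since $\tau$ is small, Lemma~\ref{lem:tiles} and \eqref{eq:large} leave a set $F\subseteq E^*$ with $|F|\gg\delta^4|Q|$ on which
\[\max_j|(f_j-q_j)\circ\vp_j|\le O(\delta^{-4m-1}\theta)\le\eta_l.\]

Every $x\in F$ has $s_l(x)\le\ell(Q)$. Thus, for some $j$ and some $l'\le l$, the point $\vp_j(x)$ is claimed at level $l'$ by a record of length at most $M^l\ell(Q)$. Cover $\vp_j(Q)$ by $O(1)$ dyadic intervals $I$ of length $2M^l\ell(Q)\le1$. Such a point $\vp_j(x)$ was still unclaimed when the greedy procedure finished with the interval $I$ containing it. At that time the unclaimed points of $I$ with $|f_j-q_j|\le\eta_{l'}$ had measure less than $\kappa|I|$. Summing over $j$ and $l'$ gives
\[|F|\ll L\kappa M^l|Q|\le L\delta^6|Q|.\]
This contradicts $|F|\gg\delta^4|Q|$. Proposition~\ref{prop:main} and Theorem~\ref{thm:upper} follow.
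\end{proof}

\section{The lower bound}\label{s:lower}

In Section~\ref{ss:perturb} we choose a datum with linear maps and describe one perturbation of it. Section~\ref{ss:iterate} iterates this perturbation to prove Theorem~\ref{thm:lower}. Constants in this section depend only on $k$.

\subsection{Perturbing linear maps}\label{ss:perturb}
Consider
\[a_j(x)=e^{jx_2^2},\qquad\vp_j(x)=x_1+jx_2+\psi_j(x)\qquad(1\le j\le k).\]
When $\psi=0$ there is no nonzero formal solution at the origin. Indeed, the formal solutions form a finite-dimensional space by Lemma~\ref{lem:formal}. This space is closed under differentiation, since the $a_j$ do not depend on $x_1$. If it were nonzero, it would contain an eigenvector $g_j=b_je^{\xi t}$. Then $\sum_jb_jz^j=0$ for the nonconstant function $z=e^{x_2^2+\xi x_2}$, which forces $b=0$.

Hence $J_m(0)$ is injective for some $m\ge k$. Injectivity is an open condition. By Lemma~\ref{lem:formal}, there is a disc $U$ about the origin on which the datum is nondegenerate whenever $\|\psi\|_{C^m}$ is small. Let $X\subseteq U$ be a closed disc about the origin.

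For large integers $N$, let $Q_N=[e^{-N},2e^{-N}]^2$. These squares are disjoint. A \emph{state} on $Q_N$ is a pair $(\psi,F)$ with the following properties: $\psi$ is smooth and supported in the interior of $Q_N$; $F$ is a finite union of disjoint closed rectangles in that interior; and $\psi$ is constant on each rectangle.

\begin{lemma}\label{lem:perturb}
Let $(\psi,F)$ be a state, let $w\colon F\to[-1,1]^k$ be continuous, and let $\zeta>0$. There are a state $(\psi',F')$ and a continuous function $g\colon\R\to\R$ such that $\|\psi'-\psi\|_{C^N}\le\zeta$, $F'\subseteq F$, $|F'|\gg|F|$, and
\[\big|g(\vp_j'(x))-w_j(x)-v_1(x)-jv_2(x)\big|\le\zeta\qquad(x\in F',\ 1\le j\le k)\]
for some functions $v_1,v_2\colon F'\to[-1,1]$. Here $\vp_j'=x_1+jx_2+\psi_j'$.
\end{lemma}

\begin{proof}
Choose finitely many disjoint closed rectangles $Y\subseteq F$, covering at least half of $F$, on each of which $w$ is within $\zeta$ of a constant $w^Y\in[-1,1]^k$. Choose smooth cutoffs $\chi_Y$, equal to $1$ on $Y$, with disjoint supports in the interior of $Q_N$. Put $d=4k+8$. For large $\lambda$, define
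\[\psi_j'=\psi_j+\lambda^{-1}\sum_Yb_{j,Y}\chi_Y,\]
where $b_{j,Y}\in[0,1)$ is chosen so that $\lambda\psi_j'\equiv w_j^Y/d\pmod1$ on $Y$. The cutoffs do not depend on $\lambda$, so $\|\psi'-\psi\|_{C^N}\to0$ as $\lambda\to\infty$.

Let $F'$ consist of the $x\in\bigcup Y$ for which $\lambda x_i\equiv v_i/d\pmod1$ with $|v_i|\le1$, for $i=1,2$. For large $\lambda$ we have $|F'|\ge|F|/d^2$. On $F'\cap Y$,
\[\lambda\vp_j'\equiv(w_j^Y+v_1+jv_2)/d\pmod1,\]
and the right side lies in $[-\frac14,\frac14]$. Take $g(t)=d\,g_0(\lambda t)$, where $g_0$ is continuous, has period $1$, and is the identity on $[-\frac14,\frac14]$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}\label{ss:iterate}
Fix a large $N$. Given a state, call $y\colon F\to\R^k$ \emph{available} if each $y_j$ has the form $f_j\circ\vp_j$ with $f_j\colon\R\to\R$ continuous. Put
\[\mathcal E_i(y)=\max_{0\le s\le i}\,\sup_F\Big|\sum_{j=1}^ka_jy_jj^s\Big|.\]
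When we perturb a state we keep the functions $f_j$ fixed. The available vectors then change by an amount tending to zero with $\zeta$. So any finite collection of strict inequalities survives an application of Lemma~\ref{lem:perturb}, if $\zeta$ is small enough.

Let $u_j=(-1)^j\binom{k-1}{j-1}$, so that $\sum_ju_jj^s=0$ for $s\le k-2$. Define
\[\eps_{k-2}=e^{-N},\qquad\eps_i=\eps_{i+1}^{N/2}\quad(0\le i<k-2).\]
For $i=k-2,\ldots,0$ we construct a state and an available vector $y^{(i)}$ with
\begin{equation}\label{eq:stage}
y^{(i)}=u+O(e^{-N}),\qquad\mathcal E_i(y^{(i)})<\eps_i.
\end{equation}
For $i=k-2$, take $\psi=0$, let $F$ be the concentric square with half the side of $Q_N$, and let $y^{(k-2)}=u$. This works because $a_j=1+O(e^{-2N})$ on $Q_N$.

Suppose that $y=y^{(i+1)}$ has been constructed, and let $z$ be available with $\mathcal E_i(z)<\eta$. The matrix $(a_jy_jj^s)_{0\le s\le i,\,1\le j\le k}$ is a Vandermonde matrix with its columns multiplied by numbers of size $\asymp1$. It therefore has a bounded, continuous right inverse on $F$. So there are a constant $C$ and a continuous $w\colon F\to[-1,1]^k$ such that
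\[\sum_ja_j(z_j+C\eta\,y_jw_j)j^s=0\qquad(0\le s\le i).\]
Apply Lemma~\ref{lem:perturb} to $w$, and set $z_j'=z_j+C\eta\,y_j\cdot(g\circ\vp_j')$. This vector is available in the new state. Up to an error tending to zero with $\zeta$,
\[\sum_ja_jz_j'j^s=C\eta\Big(v_1\sum_ja_jy_jj^s+v_2\sum_ja_jy_jj^{s+1}\Big)\qquad(0\le s\le i).\]
The right side has modulus at most $2C\eta\eps_{i+1}$. Hence $\mathcal E_i(z')<\eta\eps_{i+1}^{1/2}$ and $z'=z+O(\eta)$. Start from $z=y$ and $\eta=\eps_{i+1}$, and make $N$ such corrections, using the same $y$ each time. The result satisfies \eqref{eq:stage}.

In all we apply Lemma~\ref{lem:perturb} $(k-2)N$ times. Taking each $\zeta$ small enough, we end with a state $(\psi^N,F_N)$ such that
\[\|\psi^N\|_{C^N}\le e^{-N},\qquad|F_N|\ge e^{-O(N)}.\]
We also have a continuous tuple $f^N$ for which, on $F_N$,
\[|Tf^N|<\eps_0=\exp(-2^{2-k}N^{k-1}),\qquad\max_j|f_j^N\circ\vp_j|\ge1.\]
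The last inequality holds because $|u_2|=k-1\ge2$.

Finally, put $\psi=\sum_{N\ge N_0}\psi^N$. The sum is smooth, and it tends to zero in $C^\infty$ as $N_0\to\infty$. For large $N_0$ the resulting datum is therefore nondegenerate on $U$. The supports are disjoint, so $\psi=\psi^N$ on $Q_N$. It follows that
\[\omega\big(\exp(-2^{2-k}N^{k-1})\big)\ge e^{-O(N)}\qquad(N\ge N_0).\]
Since $\omega$ is nondecreasing, this proves Theorem~\ref{thm:lower}.\qed

\appendix
\section{Formal solutions}\label{s:formal}

The arguments here go back to Abel's method of solving functional equations by differentiation; see \cite{PP15} for the case of constant coefficients.

\begin{lemma}\label{lem:formal}
Let $x\in U$ be a point at which no $a_j$ vanishes. The formal solutions at $x$ form a finite-dimensional space. This space is zero if and only if $J_m(x)$ is injective for some $m\ge k$, and then $J_{m'}(x)$ is injective for all $m'\ge m$. If the datum is analytic, every formal solution at $x$ converges.
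\end{lemma}

\begin{proof}
For $d\ge k-1$, the powers $(d\vp_j(x))^d$ are linearly independent, by the Vandermonde determinant. Truncation therefore gives injections $\ker J_{m+1}(x)\to\ker J_m(x)$ for $m\ge k$. The dimensions of these kernels stabilize, and from then on the injections are bijections. The space of formal solutions is their inverse limit. This proves the first two assertions.

Now suppose that the datum is analytic. Differentiate $Tg=0$ a total of $k-1$ times and solve for the highest derivatives. This expresses each $g_j^{(k-1)}\circ\vp_j$ as a linear combination of the $g_i^{(d)}\circ\vp_i$ with $d\le k-2$, with analytic coefficients. Restrict to a line through $x$ transverse to all $k$ families of level curves. The series $g_i^{(d)}\circ\vp_i$ with $d\le k-2$ then satisfy a nonsingular first order linear system with analytic coefficients, so they converge. Each $\vp_j$ is a local coordinate on this line, and hence each $g_j$ converges.
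\end{proof}

\begin{lemma}\label{lem:admissible}
A datum satisfying either condition of Theorem~\ref{thm:upper} is admissible.
\end{lemma}

\begin{proof}
In the nondegenerate case, Lemma~\ref{lem:formal} and compactness give a single $m$ for which $J_m$ is injective throughout $X$. Then $\sigma\gg1$ on $X$.

In the analytic case no $a_j$ vanishes identically, since otherwise there would be a nonzero solution. Choose a point where none of them vanishes. By Lemma~\ref{lem:formal} there is no nonzero formal solution at this point, and some $J_m$ is injective there. So some maximal minor $\Delta$ of $J_m$ is not identically zero. On $X$ we have $\sigma\gg|\Delta a_1\cdots a_k|$. A nonzero analytic function has modulus less than $t$ on a subset of $X$ of measure $O(t^c)$ for some $c>0$, by Weierstrass preparation. The claim follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCCT08}
J.~Bennett, A.~Carbery, M.~Christ, and T.~Tao, \emph{The Brascamp--Lieb inequalities: finiteness, structure and extremals}, Geometric and Functional Analysis \textbf{17} (2008), 1343--1415.

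\bibitem{BG73}
Yu.~A. Brudnyi and M.~I. Ganzburg, \emph{On an extremal problem for polynomials in $n$ variables}, Mathematics of the USSR-Izvestiya \textbf{7} (1973), 345--356.

\bibitem{Chr20}
M.~Christ, \emph{On trilinear oscillatory integral inequalities and related topics}, arXiv preprint, 2020.

\bibitem{Chr22a}
M.~Christ, \emph{A three term sublevel set inequality}, arXiv preprint, 2022.

\bibitem{Chr22b}
M.~Christ, \emph{On implicitly oscillatory quadrilinear integrals}, arXiv preprint, 2022.

\bibitem{CDR21}
M.~Christ, P.~Durcik, and J.~Roos, \emph{Trilinear smoothing inequalities and a variant of the triangular Hilbert transform}, Advances in Mathematics \textbf{390} (2021), 107863.

\bibitem{CLTT05}
M.~Christ, X.~Li, T.~Tao, and C.~Thiele, \emph{On multilinear oscillatory integrals, nonsingular and singular}, Duke Mathematical Journal \textbf{130} (2005), 321--351.

\bibitem{vD13}
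W.~van Dam, \emph{Implausible consequences of superstrong nonlocality}, Natural Computing \textbf{12} (2013), 9--12.

\bibitem{Jar05}
A.~J\'arai, \emph{Regularity properties of functional equations in several variables}, Springer, 2005.

\bibitem{JMR95}
J.-L. Joly, G.~M\'etivier, and J.~Rauch, \emph{Trilinear compensated compactness and nonlinear geometric optics}, Annals of Mathematics \textbf{142} (1995), 121--169.

\bibitem{LR99}
T.~Leighton and S.~Rao, \emph{Multicommodity max-flow min-cut theorems and their use in designing approximation algorithms}, Journal of the ACM \textbf{46} (1999), 787--832.

\bibitem{PP15}
J.~V. Pereira and L.~Pirio, \emph{An invitation to web geometry}, IMPA Monographs, vol.~2, Springer, 2015.

\end{thebibliography}

\end{document}
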